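\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks, urlcolor=black]{hyperref}
\hypersetup{citecolor=blue, linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Un}{{\rm U}}
\newcommand{\BC}{{\rm BC}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\hil}{\mathfrak{h}}

\begin{document}

\title[Ramanujan and Riemann for unitary groups: a short proof]{A short proof of the Ramanujan Conjecture \\ and the Riemann Hypothesis for generic \\ representations of unitary groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lomel\'i's theorem on the existence of extended Langlands-Shahidi $L$-functions for quasi-split unitary groups over function fields, and on their Riemann Hypothesis. It also yields base change at every place and the Ramanujan Conjecture for globally generic representations. Neither the stability of $\gamma$-factors nor the classification of discrete series is used.
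\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi$ and $\tau$ be globally generic unitary cuspidal representations over a function field, each of a quasi-split unitary group or of a general linear group. The main result of Lomel\'i's article \cite{Lo26}, its Theorem~7.1, attaches local factors to such pairs and shows that $L(s,\pi\times\tau)$ is rational, has a functional equation and satisfies the Riemann Hypothesis. We reprove it as Theorem~\ref{mainthm}. On the way we recover strong base change and the Ramanujan Conjecture, which are Theorems~6.1 and~7.5 of \cite{Lo26}.

The proof in \cite{Lo26} follows the method of Cogdell, Kim, Piatetski-Shapiro and Shahidi \cite{CKPSS}, which was adapted to unitary groups by Kim and Krishnamurthy \cite{KK} and to function fields in \cite{Lo09}. We keep its foundations: the Langlands-Shahidi (LS) method for $\Un_N\times\GL_m$, globalization by Poincar\'e series, the converse theorem, and the work of L.~Lafforgue on $\GL_n$. What we need from them is stated in \S\S~\ref{sec:groups} and~\ref{sec:LS}. No result of \cite{Lo26} is used.

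The method has two further ingredients, and we replace each by an elementary argument. The first is the M\oe glin-Tadi\'c classification \cite{MT}. Together with a description of supercuspidal lifts, it serves to show that tempered representations have tempered lifts. In \S~\ref{sec:local} we treat all tempered representations at once. The order of a twisted $\gamma$-factor is a difference of two multiplicities in the supercuspidal support of the lift, and the absence of zeros and poles in the critical strip forces that support to be tempered.

The second is the stability of $\gamma$-factors under highly ramified twists, which in characteristic $p$ is derived in \cite{GL} from V.~Lafforgue's parametrization \cite{LaV}. In \S~\ref{sec:converse} we observe that, at a bad place, the converse theorem sees only one $\gamma$-factor. This factor is a monomial, and there is no need to compute it. If we add two very ramified characters $\chi$, $\chi^{-1}$ and work on $\GL_{N+2}$, then every monomial can be matched by a principal series. Varying $\chi$ removes the two characters afterwards.

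In \S~\ref{sec:strong} we apply the resulting proposition first to a globalized supercuspidal representation, which gives all local lifts, and then to an arbitrary $\pi$, which gives the strong lift. The main theorems follow in \S~\ref{sec:RR}. There is no separate proof of local-global compatibility, and no appeal to \cite{LaV}, to the local converse theorem or to the local Langlands correspondence.

Several of our steps have precedents. Reading a representation off the poles of its twisted factors goes back at least to Henniart \cite{He}, and Proposition~4.4 of \cite{Lo26} does this for lifts of supercuspidal representations. The twist that removes global poles is Kim's; see \cite[\S~3]{CPS02}. Applying the converse theorem with a single excluded place, and then changing that place, is a device of Kim-Shahidi \cite{KS}, also used in \cite{AS}. For $\GL_2$, unknown root numbers have been handled by strengthening the converse theorem itself \cite{Bo, AK}, whereas we leave it unchanged. We do not know of an earlier use of Lemma~\ref{padding}, or of the argument for Proposition~\ref{tempered}. For the Ramanujan Conjecture for other groups over function fields, see \cite{Lo09, CH, OA}.

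\section{Unitary groups and Rankin-Selberg \texorpdfstring{$L$}{L}-functions}\label{sec:groups}

\subsection{Unitary groups} All fields have characteristic $p$. We write $E/F$ for a separable quadratic extension of global function fields, and $q$ for the cardinality of the constant field of $F$. A place $v$ of $F$ is \emph{inert} if $E_v$ is a field; there are infinitely many such places. We write $l/k$ for a quadratic \'etale algebra over a local field, $\theta: x\mapsto\bar x$ for its involution, and $\hil(x)=x/\bar x$. If $\psi$ is a non-trivial character of $k$, then $\psi_l=\psi\circ{\rm Tr}_{l/k}$.

Let $\Un_N$ be the quasi-split unitary group in $N$ variables, with $\Un_0$ trivial. Its standard Levi subgroups are of the form $\GL_{n_1}(l)\times\cdots\times\GL_{n_b}(l)\times\Un_{N_0}(k)$, and $\Ind$ is normalized parabolic induction. Generic representations are irreducible by definition, and $\omega_\pi$ is the central character of $\pi$. On general linear groups, locally and globally, we put
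\[ \nu=|\det|, \qquad \tau^*=\tilde\tau^\theta, \]
and we write $\eta\tau$ for the twist of $\tau$ by a character $\eta$.

If $l=k\times k$, then $\Un_N(k)=\GL_N(k)$ and we set $\BC(\pi)=\pi\otimes\tilde\pi$. In this case all local factors of $\pi$ are the Rankin-Selberg factors of $\BC(\pi)$, multiplied over the two copies of $k$. In local statements we therefore assume that $l$ is a field. The residue fields have $q_k$ and $q_l$ elements.

\subsection{General linear groups over local fields}\label{GLlocal} The following facts are in \cite{Ze} and \cite{JPSS}. The essentially square integrable representations are the generic constituents $\delta(\rho,n)$ of $\Ind(\rho\otimes\rho\nu\otimes\cdots\otimes\rho\nu^{n-1})$, with $\rho$ supercuspidal. The Langlands classification identifies irreducible representations with multisets of these, written $\Pi=\delta_1\boxplus\cdots\boxplus\delta_r$. Union of multisets defines an operation $\boxplus$, in which one may cancel. The representation $\Pi$ is tempered exactly when all the $\delta_i$ are unitary. A representation induced from irreducible tempered ones is irreducible and equal to their $\boxplus$-sum.

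The Rankin-Selberg factors $L$, $\varepsilon$ and
\[ \gamma(s,\Pi\times T,\psi_l)=\varepsilon(s,\Pi\times T,\psi_l)\,\frac{L(1-s,\tilde\Pi\times\tilde T)}{L(s,\Pi\times T)} \]
are defined for all irreducible $\Pi$ and $T$. In each variable they turn $\boxplus$ into a product, and $\gamma$ is the product of the $\gamma$-factors over the two supercuspidal supports. For supercuspidal $\sigma$ and $\rho$, the function $L(s,\sigma\times\tilde\rho)$ has a pole at $s=0$ if and only if $\sigma\cong\rho$, and this pole is simple.

\subsection{General linear groups over global fields}

\begin{theorem}\label{GLglobal}
Let $\Xi$ and $\Xi'$ be unitary cuspidal representations of general linear groups over $\Ad_E$.
\begin{itemize}
\item[(a)] {\rm(\cite{JS}, \cite[Appendice~B]{La})} $L(s,\Xi\times\Xi')$ converges absolutely for $\Re(s)>1$, is rational in $q^{-s}$, and equals $\varepsilon(s,\Xi\times\Xi')L(1-s,\tilde\Xi\times\tilde\Xi')$. Its poles are the $s$ for which $\tilde\Xi$ is isomorphic to $\Xi'\nu^{s}$ or to $\Xi'\nu^{s-1}$.
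\item[(b)] {\rm(\cite[Th\'eor\`eme~VI.10]{La})} All local components of $\Xi$ are tempered, and all zeros of $L(s,\Xi\times\Xi')$ have real part $1/2$.
\item[(c)] {\rm(\cite{Lan}, \cite[II, Theorem~4.4]{JS})} Every automorphic representation of $\GL_n(\Ad_E)$ is a constituent of the representation induced from a multiset of cuspidal representations, not necessarily unitary. Two such multisets with the same Satake parameters at almost all places are equal.
\end{itemize}
\end{theorem}

We quote the converse theorem of \cite{CPS99} as it is stated, for any global field, in \cite[\S~2, Theorem~1]{CPS02}. It does not require $\Sigma$ to be generic, and its conclusion includes the ramified places outside $S$.

\begin{theorem}[Cogdell, Piatetski-Shapiro]\label{converse}
Let $n\geq3$, and let $S$ be a finite set of places of $E$. Let $\Sigma$ be an irreducible admissible representation of $\GL_n(\Ad_E)$ such that $\omega_\Sigma$ is trivial on $E^\times$ and $L(s,\Sigma)$ converges in a right half plane. Suppose that, for every cuspidal $\tau$ of $\GL_m(\Ad_E)$, $m\leq n-2$, that is unramified at $S$, the functions $L(s,\Sigma\times\tau)$ and $L(s,\tilde\Sigma\times\tilde\tau)$ are Laurent polynomials in $q^{-s}$ and
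\[ L(s,\Sigma\times\tau)=\varepsilon(s,\Sigma\times\tau)L(1-s,\tilde\Sigma\times\tilde\tau). \]
Then there is an automorphic representation $\Sigma'$ with $\Sigma'_w\cong\Sigma_w$ for all $w\notin S$.
\end{theorem}

\section{Langlands-Shahidi factors}\label{sec:LS}

\subsection{Axioms}\label{axioms} We recall the ten conditions of \cite[\S~2.4]{Lo26}, with the same numbering. For $i=1,2$, let $\pi_i$ be a generic representation of $\Un_{N_i}(k)$ or of $\GL_{N_i}(l)$. Put $\omega_i=\omega_{\pi_i}\circ\hil$ in the first case and $\omega_i=\omega_{\pi_i}$ in the second. The \emph{list} of an inducing datum $\tau_1\otimes\cdots\otimes\tau_b\otimes\pi_0$ is
\[ \mathfrak A=(\pi_0,\tau_1,\tau_1^*,\ldots,\tau_b,\tau_b^*) \quad\text{or}\quad \mathfrak A=(\pi_0,\tau_1,\ldots,\tau_b), \]
for a unitary or a general linear group respectively. We omit $\pi_0$ when its group is trivial.

\begin{itemize}
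\item[(i)] $\gamma(s,\pi_1\times\pi_2,\psi_l)$ is invariant under isomorphisms of extensions $l/k$.
\item[(ii)] It depends only on the isomorphism classes of $\pi_1$ and $\pi_2$.
\item[(iii)] For $N_1=N_2=1$ it is Tate's factor $\gamma(s,\omega_1\omega_2,\psi_l)$.
\item[(iv)] If each $\pi_i$ is a generic constituent of the representation induced from a generic datum with list $\mathfrak A_i$, then
\[ \gamma(s,\pi_1\times\pi_2,\psi_l)=\prod_{\sigma_1\in\mathfrak A_1,\ \sigma_2\in\mathfrak A_2}\gamma(s,\sigma_1\times\sigma_2,\psi_l). \]
\item[(v)] Replacing $\psi(x)$ by $\psi(ax)$, $a\in k^\times$, multiplies $\gamma$ by
\[ \omega_1(a)^{N_2}\omega_2(a)^{N_1}|a|_l^{N_1N_2(s-1/2)}. \]
\item[(vi)] Let $\pi$ and $\tau$ be globally generic and cuspidal, $\psi$ a non-trivial character of $F\backslash\Ad_F$, and $S$ a finite set of places outside which $E/F$, $\pi$, $\tau$ and $\psi$ are unramified. Then
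\[ L^S(s,\pi\times\tau)=\prod_{v\in S}\gamma(s,\pi_v\times\tau_v,\psi_{E_v})\cdot L^S(1-s,\tilde\pi\times\tilde\tau). \]
\item[(vii)] For tempered $\pi_1$, $\pi_2$, the function $L(s,\pi_1\times\pi_2)^{-1}$ is the numerator of $\gamma$, taken as a polynomial in $q_k^{-s}$ with constant term $1$. It has no zero with $\Re(s)>0$.
\item[(viii)] For tempered $\pi_1$, $\pi_2$, we have $\varepsilon=\gamma\cdot L(s,\pi_1\times\pi_2)/L(1-s,\tilde\pi_1\times\tilde\pi_2)$.
\item[(ix)] Twisting a representation of a general linear group by $\nu^z$ replaces $s$ by $s+z$ in $L$ and $\varepsilon$.
\item[(x)] If each $\mathfrak A_i$ is the list of the Langlands datum of $\pi_i$, then the product formula of (iv) holds for $L$ and for $\varepsilon$.
\end{itemize}

For two general linear groups, the Rankin-Selberg factors satisfy (i)--(x) and agree with the LS factors \cite{JPSS, HL}.

\subsection{The LS method for \texorpdfstring{$\Un_N\times\GL_m$}{U(N) x GL(m)}} The next statement collects Theorem~5.1 and Proposition~5.3 of \cite{LoLS}, and Theorem~1.1 and \S\S~3 and~5 of \cite{dCHL}. We have divided $\gamma$ and $\varepsilon$ by the Langlands constant $\lambda(l/k,\psi)^{Nm}$, whose product over all places is $1$.

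\begin{theorem}\label{LSlocal}
The LS factors of generic representations $\pi$ of $\Un_N(k)$ and $\tau$ of $\GL_m(l)$ satisfy {\rm(i)--(x)}, with $\gamma$ a rational function of $q_k^{-s}$ and $\varepsilon$ a monomial. Moreover:
\begin{itemize}
\item[(a)] $\gamma(s,\pi\times\tau\nu^z,\psi_l)=\gamma(s+z,\pi\times\tau,\psi_l)$, and
\[ \gamma(s,\pi\times\tau,\psi_l)\,\gamma(1-s,\tilde\pi\times\tilde\tau,\overline\psi_l)=1. \]
\item[(b)] For unramified data, $L(s,\pi\times\tau)$ is the factor given by the Satake parameters.
\item[(c)] Let $\pi$ and $\tau$ be unitary supercuspidal. Then $L(s,\pi\times\tau)=1$ unless $\tau^*$ is an unramified twist of $\tau$.
\end{itemize}
\end{theorem}

For the global properties, see Theorem~5.1 of \cite{LoLS} and Theorem~1.2, Theorem~6.5 and Corollary~4.2 of \cite{Lo19}.

\begin{theorem}\label{LSglobal}
Let $\pi$ be a globally generic cuspidal representation of $\Un_N(\Ad_F)$, and $\tau$ a unitary cuspidal representation of $\GL_m(\Ad_E)$.
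\begin{itemize}
\item[(a)] The product $L(s,\pi\times\tau)$ over all places converges in a right half plane, is rational in $q^{-s}$, and equals $\varepsilon(s,\pi\times\tau)L(1-s,\tilde\pi\times\tilde\tau)$.
\item[(b)] It has no pole with $\Re(s)>1$, and at most a simple pole at $s=1$.
\item[(c)] If $\tau\ncong\tau^*$, it has no real pole.
\end{itemize}
\end{theorem}

It matters to us that (c) holds for the complete $L$-function, so we recall why it does. Up to a monomial, the global intertwining operator of $\Un_{2m+N}$ is
\[ \frac{L(s,\pi\times\tau)\,L(2s,\tau,r_2)}{L(1+s,\pi\times\tau)\,L(1+2s,\tau,r_2)}\ \bigotimes_v {\rm N}_v(s), \]
where $r_2$ is an Asai representation. For $\tau\ncong\tau^*$ it has no pole at real $s>0$ \cite[IV.3]{MW}. The normalized operators ${\rm N}_v(s)$ are holomorphic and non-zero for $\Re(s)\geq1/2$ \cite[\S\S~3.4 and~4.1]{dCL}. The function $L(s,\tau,r_2)$ has no pole for $s>1$ and no zero for $s\geq1$, by \cite{La} and \cite{De}. Descending from the half plane of convergence, we get (c) for $s\geq1/2$, and the functional equation gives the rest.

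\subsection{Globalization} Every $l/k$ is of the form $E_{v_0}/F_{v_0}$. For such a choice, Poincar\'e series give the following; see \cite[Lemma~3.1]{LoLS} or \cite[Theorem~1.1]{GL}.

\begin{lemma}\label{globalize}
Every generic supercuspidal representation of $\Un_N(k)$ or of $\GL_m(l)$ is the component at $v_0$ of a globally generic cuspidal representation whose other components are constituents of principal series.
\end{lemma}

\section{Local base change and tempered representations}\label{sec:local}

A generic representation $\pi$ of $\Un_N(k)$ is a constituent of some $\Ind(\rho_1\otimes\cdots\otimes\rho_b\otimes\pi_c)$, with the $\rho_i$ supercuspidal and $\pi_c$ generic supercuspidal. The class of $\pi_c$ and the list of this datum, up to order, are determined by $\pi$.

\begin{definition}
An irreducible representation $\Pi$ of $\GL_N(l)$ is a \emph{$\gamma$-lift} of $\pi$ if $\omega_\Pi=\omega_\pi\circ\hil$ and
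\[ \gamma(s,\pi\times\tau,\psi_l)=\gamma(s,\Pi\times\tau,\psi_l) \]
for all generic representations $\tau$ of all $\GL_m(l)$. We call $\pi$ \emph{liftable} if $\pi_c$ has a $\gamma$-lift, a condition that is empty on $\Un_0$.
\end{definition}

By (iv), (v) and Theorem~\ref{LSlocal}(a), it is enough to test one $\psi$ and the unitary supercuspidal $\tau$. The condition depends only on the supercuspidal support of $\Pi$. If it holds, then $\tilde\Pi$ is a $\gamma$-lift of $\tilde\pi$, by Theorem~\ref{LSlocal}(a).

Suppose that $\pi$ is a generic constituent of $\Ind(\tau_1\otimes\cdots\otimes\tau_b\otimes\pi_0)$ and that $\Pi_0$ is a $\gamma$-lift of $\pi_0$. By (iv) and the identity $\omega_\tau\circ\hil=\omega_\tau\omega_{\tau^*}$,
\begin{equation}\label{sum}
\Pi_0\boxplus\tau_1\boxplus\tau_1^*\boxplus\cdots\boxplus\tau_b\boxplus\tau_b^*
\end{equation}
is a $\gamma$-lift of $\pi$. In particular, liftable representations have $\gamma$-lifts. We shall see in \S~\ref{sec:strong} that all generic representations are liftable.

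\subsection{Orders of \texorpdfstring{$\gamma$}{gamma}-factors} Let $m_\Pi(\rho)$ be the multiplicity of $\rho$ in the supercuspidal support of $\Pi$. For supercuspidal $\sigma$ and $\rho$, \S~\ref{GLlocal} shows that the order of $\gamma(s,\sigma\times\tilde\rho,\psi_l)$ at $s=0$ is $1$ if $\sigma\cong\rho$, is $-1$ if $\sigma\cong\rho\nu$, and is $0$ otherwise. For $\delta=\delta(\rho,n)$ the sum over the supports telescopes:
\begin{equation}\label{order}
\mathop{\rm ord}_{s=0}\gamma(s,\Pi\times\tilde\delta,\psi_l)=m_\Pi(\rho)-m_\Pi(\rho\nu^n).
\end{equation}
Taking $n$ large, we see that \emph{all $\gamma$-lifts of $\pi$ have the same supercuspidal support}.

\begin{proposition}\label{tempered}
If a tempered generic representation $\pi$ has a $\gamma$-lift, then it has exactly one tempered $\gamma$-lift.
\end{proposition}

\begin{proof}
Let $\Pi$ be a $\gamma$-lift. Fix a unitary supercuspidal $\rho$, and put $f(x)=m_\Pi(\rho\nu^x)$ for $x\in\mathbb R$. Suppose that $y-x$ is a positive integer. Then $\delta(\rho\nu^x,y-x)=\delta_0\nu^{(x+y-1)/2}$ with $\delta_0$ unitary, and \eqref{order} becomes
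\[ f(x)-f(y)=\mathop{\rm ord}_{s=(1-x-y)/2}\gamma(s,\pi\times\tilde\delta_0,\psi_l). \]
This $\gamma$-factor has no zero for $\Re(s)>0$, by (vii). It has no pole for $\Re(s)<1$, by (vii) for the contragredients and Theorem~\ref{LSlocal}(a). Hence
\begin{align}
f(x)&=f(y) &&\text{if } x-y\in\mathbb Z \text{ and } |x+y|<1, \label{sym}\\
f(x)&\geq f(x+1) &&\text{if } x\geq0. \label{mono}
\end{align}

Suppose that $f(x)\neq0$ for some $x\notin\frac12\mathbb Z$, and take such an $x$ with $|x|$ maximal. The set $x+\mathbb Z$ has a point at distance less than $1$ from $-x$ on each side of $-x$. One of these two points, say $y$, has $|y|>|x|$. But $f(y)=f(x)$ by \eqref{sym}, a contradiction.

So $f$ is supported on $\frac12\mathbb Z$, and it is even by \eqref{sym}. For $x\in\frac12\mathbb Z$, $x\geq0$, take the unitary representation $\delta(\rho\nu^{-x},2x+1)$ with multiplicity $f(x)-f(x+1)$, which is allowed by \eqref{mono}. The $\boxplus$-sum over all $\rho$ and $x$ is tempered and has the support of $\Pi$. These multiplicities are forced for a tempered representation with that support, which gives uniqueness.
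\end{proof}

\subsection{The local lift} Let $\pi$ be liftable. Write it as the Langlands quotient of $\Ind(\tau_1\otimes\cdots\otimes\tau_b\otimes\pi_0)$, where $\pi_0$ is tempered and the $\tau_i$ are essentially tempered, with exponents $r_1>\cdots>r_b>0$. Then $\pi_0$ is generic, by heredity of Whittaker models, and it is liftable because it has the same $\pi_c$ as $\pi$.

\begin{definition}\label{BCdef}
We let $\BC(\pi)$ be the sum \eqref{sum} for this datum, with $\Pi_0$ the tempered $\gamma$-lift of $\pi_0$.
\end{definition}

\begin{proposition}\label{localBC}
Let $\pi$ be liftable.
\begin{itemize}
\item[(a)] $\BC(\pi)$ is a $\gamma$-lift of $\pi$. It is tempered if and only if $\pi$ is.
\item[(b)] $\BC(\tilde\pi)$ is the contragredient of $\BC(\pi)$.
\item[(c)] For every generic $\tau$, the pairs $(\pi,\tau)$ and $(\BC(\pi),\tau)$ have the same $L$- and $\varepsilon$-factors.
\item[(d)] If $l/k$ and $\pi$ are unramified, then $\BC(\pi)$ is the unramified base change of $\pi$.
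\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is clear from \eqref{sum}, since each of the two representations is tempered exactly when $b=0$. For (b), the Langlands datum of $\tilde\pi$ is $\tau_1^\theta\otimes\cdots\otimes\tau_b^\theta\otimes\tilde\pi_0$, and $\tilde\Pi_0$ is the tempered $\gamma$-lift of $\tilde\pi_0$. In (c), axioms (ix) and (x) reduce us to tempered $\pi$ and $\tau$. Then $\BC(\pi)$ is tempered as well, so on both sides (vii) and (viii) compute $L$ and $\varepsilon$ from the same $\gamma$-factors. In (d), part (c) and Theorem~\ref{LSlocal}(b) show that $L(s,\BC(\pi))$ is the $L$-factor of the unramified base change. It has degree $N$ in $q_l^{-s}$, so $\BC(\pi)$ is the $\boxplus$-sum of the corresponding $N$ unramified characters.
\end{proof}

\begin{remark}\rm
The local lift of \cite{Lo26} is the generic representation with the same supercuspidal support as $\BC(\pi)$. The two can differ. For $l/k$ unramified, the representation $\pi=\Ind(\nu^{1/2}\otimes1)$ of $\Un_3(k)$ is irreducible \cite{Ke} and not tempered, and $\BC(\pi)=\nu^{1/2}\boxplus1\boxplus\nu^{-1/2}$. The generic lift is ${\rm St}_2\boxplus1$, which is tempered and has a different $L$-factor. Thus the identities for $L$ and $\varepsilon$ in \cite[Theorem~5.5]{Lo26} should be read with Definition~\ref{BCdef}. By Theorem~\ref{strongBC}, the two lifts agree on components of globally generic cuspidal representations.
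\end{remark}

\section{The converse theorem without stability}\label{sec:converse}

\subsection{The excluded place} We first record the usual effect of a ramified twist.

\begin{lemma}\label{monomial}
Let $\pi$ be any generic representation of $\Un_N(k)$. There is a unitary character $\eta$ of $l^\times$ such that $\eta/\eta^*$ is ramified, $\gamma(s,\pi\times\eta,\psi_l)$ is a monomial in $q_l^{-s}$, and for every tempered unramified $\tau=\nu^{z_1}\boxplus\cdots\boxplus\nu^{z_m}$,
\begin{gather*}
L(s,\pi\times\eta\tau)=L(s,\tilde\pi\times\eta^{-1}\tilde\tau)=1, \\
\varepsilon(s,\pi\times\eta\tau,\psi_l)=\prod_j\gamma(s+z_j,\pi\times\eta,\psi_l).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the list of the supercuspidal datum of $\pi$. Choose $\eta$ non-trivial on a sufficiently small compact open subgroup of $k^\times$. Then $\eta/\eta^*=\eta\circ{\rm N}_{l/k}$ is ramified, and no member of $\mathfrak A$ is an unramified twist of $\eta^{-1}$. By Theorem~\ref{LSlocal}(c) and \S~\ref{GLlocal}, we have $L(s,\sigma\times\eta)=L(s,\tilde\sigma\times\eta^{-1})=1$ for all $\sigma\in\mathfrak A$, so each $\gamma(s,\sigma\times\eta,\psi_l)$ is a monomial in $q_k^{-s}$.

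By (iv), the same is true of $\gamma(s,\pi\times\eta,\psi_l)$, of the $\gamma$-factors of $\eta\tau$ against the list of the Langlands datum of $\pi$, and of their analogues for contragredients. Now (vii)--(x) give $L=1$ and $\varepsilon=\gamma$, and (iv) gives the product. Finally, $\gamma(s,\pi\times\eta,\psi_l)$ depends only on $\eta\nu^s$, so it is a monomial in $q_l^{-s}$.
\end{proof}

The next lemma takes the place of stability. Let $a(\mu)$ be the conductor exponent of a character $\mu$ of $l^\times$. Every integer $\geq2$ occurs as such an exponent.

\begin{lemma}\label{padding}
Let $N\geq1$, let $\omega$ be a character of $l^\times$, and let $g(s)=c\,q_l^{-es}$ with $c\in\mathbb C^\times$ and $e\in\mathbb Z$. For every character $\chi$ with $a(\chi)$ large enough, there are ramified characters $\mu_1,\ldots,\mu_{N+2}$, not necessarily unitary, such that
\[ \prod_i\mu_i=\omega, \qquad \prod_i\gamma(s,\mu_i,\psi_l)=g(s)\,\gamma(s,\chi,\psi_l)\,\gamma(s,\chi^{-1},\psi_l). \]
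\end{lemma}

\begin{proof}
For ramified $\mu$, Tate's factor $\gamma(s,\mu,\psi_l)$ is a non-zero multiple of $q_l^{-(a(\mu)+d)s}$, where the integer $d$ depends only on $\psi_l$. So the second identity holds up to a constant as soon as
\[ \sum_i a(\mu_i)=e-Nd+2a(\chi). \]
Fix $\mu_1,\ldots,\mu_N$ of exponent $2$ or $3$ so that $e-Nd-\sum_{i\leq N}a(\mu_i)$ is an even number $2h$. Suppose that $t=a(\chi)+h$ exceeds both $3$ and $a(\omega)$. Take any $\mu_{N+1}$ of exponent $t$, and define $\mu_{N+2}$ by the first identity. It also has exponent $t$, so the exponents have the required sum.

Now replace $\mu_1$ and $\mu_{N+1}$ by $\mu_1\nu^z$ and $\mu_{N+1}\nu^{-z}$. This preserves the first identity and multiplies the left side of the second by $q_l^{(t-a(\mu_1))z}$, which takes every value in $\mathbb C^\times$.
\end{proof}

\subsection{Base change away from one place}

\begin{proposition}\label{global}
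Let $\pi$ be a globally generic cuspidal representation of $\Un_N(\Ad_F)$, and let $v_0$ be an inert place. Assume that $\pi_v$ is liftable at every inert $v\neq v_0$. Then there are unitary cuspidal representations $\Pi_i$ of $\GL_{n_i}(\Ad_E)$, $1\leq i\leq d$, such that $\prod_i\omega_{\Pi_i}=\omega_\pi\circ\hil$ and
\[ \BC(\pi_v)=\Pi_{1,v}\boxplus\cdots\boxplus\Pi_{d,v}\quad\text{for all } v\neq v_0. \]
\end{proposition}

\begin{proof}
\emph{Step 1: a representation of $\GL_{N+2}(\Ad_E)$.} Fix a global $\psi$, and put $l=E_{v_0}$. The group $l^\times$ embeds as a closed subgroup of $E^\times\backslash\Ad_E^\times$, so its unitary characters extend to unitary Hecke characters. Choose a unitary Hecke character $\eta$ with $\eta_{v_0}$ as in Lemma~\ref{monomial} for $\pi_{v_0}$. Choose another one, $\chi$, so ramified at $v_0$ that Lemma~\ref{padding} applies to $\chi_{v_0}$ with
\[ \omega=(\omega_{\pi_{v_0}}\circ\hil)\,\eta_{v_0}^N, \qquad g(s)=\gamma(s,\pi_{v_0}\times\eta_{v_0},\psi_l). \]
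Define $\Sigma=\otimes'\,\Sigma_v$ by
\[ \Sigma_{v_0}=\mu_1\boxplus\cdots\boxplus\mu_{N+2}, \qquad \Sigma_v=\eta_v\BC(\pi_v)\boxplus\chi_v\boxplus\chi_v^{-1}\quad(v\neq v_0). \]
By Proposition~\ref{localBC}(d), $\Sigma$ is admissible and $L(s,\Sigma)$ converges in a right half plane. Its central character is the Hecke character $(\omega_\pi\circ\hil)\eta^N$.

\emph{Step 2: the converse theorem.} Let $\tau$ be a cuspidal representation of $\GL_m(\Ad_E)$ that is unramified at $v_0$. After a shift in $s$ we may take it unitary, so that $\tau_{v_0}=\nu^{z_1}\boxplus\cdots\boxplus\nu^{z_m}$ is tempered. We claim that
\begin{equation}\label{factor}
L(s,\Sigma\times\tau)=L(s,\pi\times\eta\tau)\,L(s,\chi\times\tau)\,L(s,\chi^{-1}\times\tau),
\end{equation}
and likewise for the contragredients and for $\varepsilon$. At $v\neq v_0$ this follows from Proposition~\ref{localBC}(b) and (c), or from the definitions if $v$ splits. At $v_0$ all the $L$-factors are $1$, and by Lemmas~\ref{monomial} and~\ref{padding} the $\varepsilon$-factor on each side is $\prod_{i,j}\gamma(s+z_j,\mu_i,\psi_l)$.

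The three functions on the right of \eqref{factor} are rational and satisfy their functional equations. The last two are entire by Theorem~\ref{GLglobal}(a), since $\chi$ is ramified at $v_0$ and $\tau$ is not. For real $t$, the representation $\tau'=\eta\tau\nu^{it}$ is not isomorphic to $(\tau')^*$, because $\eta/\eta^*$ is ramified at $v_0$. So the first function is entire by Theorem~\ref{LSglobal}(c). Thus $L(s,\Sigma\times\tau)$ is a Laurent polynomial, and by the functional equation so is $L(s,\tilde\Sigma\times\tilde\tau)$.

By Theorems~\ref{converse} and~\ref{GLglobal}(c), there is a multiset $A(\chi)$ of cuspidal representations such that, for every $v\neq v_0$, $\Sigma_v$ is a constituent of the representation induced from their components at $v$.

\emph{Step 3: removing $\chi$.} Repeat the construction with the same $\eta$ and with a character $\chi'$ of larger conductor at $v_0$. The multisets
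\[ A(\chi)\sqcup\{\chi',\chi'^{-1}\} \quad\text{and}\quad A(\chi')\sqcup\{\chi,\chi^{-1}\} \]
have the same Satake parameters almost everywhere, so they are equal. Neither $\chi$ nor $\chi^{-1}$ is $\chi'^{\pm1}$. Therefore
\[ A(\chi)=\{\eta\Pi_1,\ldots,\eta\Pi_d,\chi,\chi^{-1}\} \]
for some cuspidal $\Pi_i$, whose Satake parameters together are those of $\BC(\pi_v)$ at almost all $v$. In particular $\prod_i\omega_{\Pi_i}=\omega_\pi\circ\hil$. This character is unitary, because $\Un_1(F)\backslash\Un_1(\Ad_F)$ is compact.

\emph{Step 4: unitarity.} Here we argue as in \cite[\S~6]{Lo26}. Write $\Pi_i=\Xi_i\nu^{t_i}$, with $\Xi_i$ unitary, the $t_i$ real and $t_1$ minimal. For a large finite set $S$,
\[ L^S(s,\pi\times\tilde\Xi_1)=\prod_iL^S(s+t_i,\Xi_i\times\tilde\Xi_1). \]
At $s=1-t_1$ the first factor has a pole and no factor vanishes, by Theorem~\ref{GLglobal}(a) and (b). Local $L$-factors have no zeros, so $L(s,\pi\times\tilde\Xi_1)$ has a pole there. Theorem~\ref{LSglobal}(b) gives $t_1\geq0$. Since $\sum n_it_i=0$, all the $t_i$ vanish.

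Every member of $A(\chi)$ is now unitary, hence tempered at every place. So the local induced representations of Step~2 are irreducible, and for all $v\neq v_0$,
\[ \eta_v\BC(\pi_v)\boxplus\chi_v\boxplus\chi_v^{-1}=\eta_v\Pi_{1,v}\boxplus\cdots\boxplus\eta_v\Pi_{d,v}\boxplus\chi_v\boxplus\chi_v^{-1}. \]
It remains to cancel $\chi_v\boxplus\chi_v^{-1}$ and twist by $\eta_v^{-1}$.
\end{proof}

\section{Local functoriality and strong base change}\label{sec:strong}

\begin{theorem}\label{liftable}
Every generic representation of $\Un_N(k)$ is liftable.
\end{theorem}

\begin{proof}
Let $\pi_c$ be a generic supercuspidal representation of $\Un_N(k)$, and let $\rho$ be a unitary supercuspidal representation of $\GL_m(l)$. By Lemma~\ref{globalize}, write $\pi_c=\pi_{v_0}$ and $\rho=\tau_{v_0}$, where $\pi$ is chosen independently of $\rho$. Note that $\tau$ is unitary, since $\rho$ is.

It suffices to find a sum $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_d$ of cuspidal representations, of total degree $N$ and depending only on $\pi$, with two properties. First, $\omega_\Pi=\omega_\pi\circ\hil$. Second, at every $v\neq v_0$ the pairs $(\pi_v,\tau_v)$ and $(\Pi_v,\tau_v)$ have the same $\gamma$- and $L$-factors, and so do their contragredients. Indeed, dividing the two functional equations (vi) then leaves
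\[ \gamma(s,\pi_c\times\rho,\psi_l)=\gamma(s,\Pi_{v_0}\times\rho,\psi_l), \]
so that $\Pi_{v_0}$ is a $\gamma$-lift of $\pi_c$.

For $N=1$, take $\Pi=\pi\circ\hil$. At $v\neq v_0$, the representation $\tau_v$ is a tempered constituent of a principal series, so the factors agree by (iii), (iv) and (vii). Hence the characters of $\Un_1(k)$ are liftable, for every $l/k$. By definition, so are all generic constituents of principal series of unitary groups.

For general $N$, it follows that $\pi$ satisfies the hypothesis of Proposition~\ref{global}. That proposition provides $\Pi$, and the factors agree by Proposition~\ref{localBC}.
\end{proof}

\begin{theorem}\label{strongBC}
Let $\pi$ be a globally generic cuspidal representation of $\Un_N(\Ad_F)$. There is a unique sum $\BC(\pi)=\Pi_1\boxplus\cdots\boxplus\Pi_d$ of unitary cuspidal representations whose component at every place $v$ is $\BC(\pi_v)$. Its central character is $\omega_\pi\circ\hil$. The $\Pi_i$ are pairwise non-isomorphic and satisfy $\Pi_i\cong\Pi_i^*$.
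\end{theorem}

\begin{proof}
By Theorem~\ref{liftable}, Proposition~\ref{global} applies with any inert $v_0$. Two different choices of $v_0$ give the same multiset $\{\Pi_i\}$, by Theorem~\ref{GLglobal}(c). This proves existence at all places, and uniqueness. Next,
\[ L(s,\pi\times\tilde\Pi_j)=\prod_iL(s,\Pi_i\times\tilde\Pi_j). \]
At $s=1$ no factor vanishes, and each $i$ with $\Pi_i\cong\Pi_j$ contributes a pole. Parts (b) and (c) of Theorem~\ref{LSglobal} give the last assertion.
\end{proof}

\section{Riemann Hypothesis and Ramanujan Conjecture}\label{sec:RR}

\subsection{Extended \texorpdfstring{$L$}{L}-functions} We can now prove Theorem~7.1 of \cite{Lo26}. Each of the two groups may be a unitary group or a general linear group.

\begin{theorem}\label{mainthm}
There is a unique system of factors $\gamma$, $L$ and $\varepsilon$, defined on pairs of generic representations, that satisfies the ten axioms of \S~\ref{axioms}. Let $\pi$ and $\tau$ be globally generic cuspidal representations, and let $L(s,\pi\times\tau)$ and $\varepsilon(s,\pi\times\tau)$ be the products of their local factors over all places.
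\begin{itemize}
\item[(a)] {\rm(Rationality).} The product $L(s,\pi\times\tau)$ is absolutely convergent for $\Re(s)$ large, and it is a rational function of $q^{-s}$.
\item[(b)] {\rm(Functional equation).} $L(s,\pi\times\tau)=\varepsilon(s,\pi\times\tau)L(1-s,\tilde\pi\times\tilde\tau)$.
\item[(c)] {\rm(Riemann Hypothesis).} For unitary $\pi$ and $\tau$, every zero of $L(s,\pi\times\tau)$ has real part $1/2$.
\end{itemize}
\end{theorem}

Unitarity in (c) is automatic on $\Un_N$. On $\GL_m$ it is the usual normalization, implicit in \cite{Lo26}, without which the critical line is translated.

\begin{proof}
For a representation of a general linear group, put $\BC(\tau)=\tau$. Define the three factors of a generic pair $(\pi_1,\pi_2)$ to be the Rankin-Selberg factors of $(\BC(\pi_1),\BC(\pi_2))$. This is possible by Theorem~\ref{liftable}, and it extends the LS factors by Proposition~\ref{localBC}.

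Each axiom now follows from the same property of Rankin-Selberg factors. The lift is determined by Langlands data and LS $\gamma$-factors, which gives (i) and (ii). Its central character gives (iii) and (v). In the situation of (iv), $\BC(\pi_i)$ has the same supercuspidal support as the sum of the $\BC(\sigma)$, $\sigma\in\mathfrak A_i$, by \eqref{sum} and \eqref{order}; and $\gamma$-factors depend only on supports. Axiom (vi) follows from Theorem~\ref{strongBC} and Proposition~\ref{localBC}(b) and (d). Axioms (vii) and (viii) hold because $\BC$ preserves temperedness and commutes with contragredients. Axiom (ix) is immediate, and (x) is Definition~\ref{BCdef}.

For uniqueness we use the standard globalization argument. Axioms (vii)--(x) determine $L$ and $\varepsilon$ from $\gamma$. With (iii) and (iv), they determine all the factors for constituents of principal series. For a supercuspidal pair, Lemma~\ref{globalize} and (vi), together with (i), (ii) and (v), then determine $\gamma$. The general case follows from (iv).

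Finally, write $\BC(\pi)=\Pi_1\boxplus\cdots\boxplus\Pi_d$ and $\BC(\tau)=T_1\boxplus\cdots\boxplus T_e$. After a shift in $s$ we may assume that $\pi$ and $\tau$ are unitary, and then so are the cuspidal representations $\Pi_i$ and $T_j$. Theorem~\ref{strongBC} holds at every place, so
\[ L(s,\pi\times\tau)=\prod_{i,j}L(s,\Pi_i\times T_j), \]
and likewise for $\varepsilon$ and for the contragredients. Parts (a) and (b) of Theorem~\ref{GLglobal} give (a), (b) and (c).
\end{proof}

\subsection{The Ramanujan Conjecture}

\begin{theorem}\label{ramanujan}
All local components of a globally generic cuspidal representation $\pi$ of $\Un_N(\Ad_F)$ are tempered. In particular, the Satake parameters of its unramified components have absolute value $1$.
\end{theorem}

\begin{proof}
By Theorems~\ref{strongBC} and~\ref{GLglobal}(b), $\BC(\pi_v)$ is tempered for every $v$. At an inert place, apply Proposition~\ref{localBC}(a). At a split place, use $\BC(\pi_v)=\pi_v\otimes\tilde\pi_v$.
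\end{proof}

\end{document}
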